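\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Burkhardt quartic threefold as a norm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08, 14J30, 14G10, 11G25}
\keywords{Burkhardt quartic, Rationality, Norm forms, Zeta functions}

\begin{abstract}
We give a short proof of the theorem of Bruin and Nasserden that an explicit
cubic map from the Burkhardt quartic to $\PP^3$ is birational in every
characteristic other than $3$. We write the quartic as a relation between two
norms of the form $a^2-ab+b^2$ and observe that dividing one by the other leaves
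an equation that is linear in one variable. We use the same equation to obtain
the zeta function of the quartic by hand.
\end{abstract}
\maketitle

\section{Introduction and results}

The subject of this note is the hypersurface
\[
B\colon f(y_0,\ldots,y_4):=y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0
\]
in $\PP^4$, known as the \emph{Burkhardt quartic}. Its rationality has been
established over successively smaller fields.
\begin{enumerate}
\item Over $\CC$ it is due to Todd \cite{Todd}. One can also deduce it from the
fact that $B$ is a determinantal quartic; see \cite{Cheltsov} for references.
\item Baker \cite[\S6]{Baker} parametrized $B$ over $\QQ(\zeta_3)$. He takes the
lines that meet three given planes on $B$ and assigns to each its remaining
intersection with $B$.
\item Bruin and Nasserden \cite{BN} applied Baker's construction to a
Galois-stable triple of planes. This gives a birational map $\psi$ over $\QQ$,
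and in fact over every field in which $3\neq0$.
\end{enumerate}
The last result is of arithmetic interest because $B$ is birational to a moduli
space of Abelian surfaces with level-$3$ structure. Calegari and Chidambaram
\cite{CC} showed that many twists of $B$ are not rational over $\QQ$. In
\cite[\S2.3]{CC} they also carry rationality over to a few twists, taking the
parametrization of \cite{BN} as input.

Baker's construction does not prove rationality by itself, since it fails for
some triples of planes, even pairwise skew ones \cite[\S4]{BN}. The proof in
\cite{BN} is therefore completed by computation: the parametrization $\phi$ is
expanded into five polynomials, a Gr\"obner basis produces $\psi$, and
$\psi\circ\phi$ is checked to be the identity.

We show that the theorem follows from the factorization of $a^3+b^3+c^3-3abc$
and the multiplicativity of the norm $a^2-ab+b^2$. A single division produces
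both $\psi$ and its inverse. The argument needs no information about the planes
on $B$, no elimination and no composition of polynomial maps, and we write out
all of its calculations.

The device of dividing one such norm by another is classical. It underlies the
solution of $x^3+y^3=u^3+v^3$ by Euler and Binet, as presented in
\cite[\S13.7]{HW}. The map $\psi$, and with it the underlying family of lines,
belongs to \cite{BN} (see Remark~\ref{R:baker}). What we contribute is the form
\eqref{E:normform} of the equation of $B$, to which Euler's device applies, and
the proofs that result from it.

The precise statements are in Section~\ref{S:results}. After two preliminary
observations in Section~\ref{S:basic}, we prove rationality in
Section~\ref{S:param}. Section~\ref{S:zeta} is an application to counting points.

\section{Statement of Results}\label{S:results}

Throughout, we write
\[
F=1+u^3+v^3+w^3\quad\text{and}\quad G=3(v+w)(u^2-uv+v^2).
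\]
In Section~\ref{S:param} we transform the equation of $B$ into $(1+s)F=sG$.
Solving for $s$ proves \cite[Theorem~2.1]{BN}, with a compact formula for the
inverse map.

\begin{theorem}[Bruin--Nasserden]\label{T:rat}
Over every field $k$ with $\operatorname{char}k\neq3$, the cubic forms
\[
\begin{aligned}
t_0&= y_0(y_0^2-y_0y_1+y_1^2),\\
t_1&= y_0(y_1y_2-y_0y_3-y_0y_4),\\
t_2&= y_0(y_0y_2 - y_1y_2 + y_1y_3 + y_1y_4),\\
t_3&= y_0y_1y_2 - y_0y_1y_3 + y_1^2y_3 - y_0^2y_4
\end{aligned}
\]
define a birational map $\psi=(t_0:t_1:t_2:t_3)\colon B\dashrightarrow\PP^3$.
Its inverse is
\[
(1:-v-w:u:-v)\mapsto\bigl(1:s:u-s(v+w):w:v+s(u-v-w)\bigr),\qquad s=\frac{F}{G-F}.
\]
\end{theorem}

Hoffman and Weintraub \cite{HoW} determined the zeta function of $B$ over
$\FF_q$ for $q\equiv1\pmod 3$, by means of a fibration. The general case is
\cite[Theorem~2.2]{BN}, where it is obtained by a machine inclusion-exclusion
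over more than $200$ subvarieties. In Section~\ref{S:zeta} we read it off from
the pencil spanned by $F$ and $G$.

\begin{theorem}[Bruin--Nasserden]\label{T:zeta}
If $q$ is a prime power and $q\equiv\epsilon\pmod3$ with $\epsilon=\pm1$, then
\[
Z(B/\FF_q,T)=\frac{(1-qT)^{15}(1-\epsilon qT)^{14}}
{(1-T)(1-q^2T)^{10}(1-\epsilon q^2T)^6(1-q^3T)}.
\]
\end{theorem}

\section{Some basic properties of the equation}\label{S:basic}

On the chart $y_0=1$ we name the coordinates $y=(1,s,x,w,z)$, so that
\[
f(y)=1+s^3+x^3+w^3+z^3+3sxwz.
\]

\begin{lemma}\label{L:irred}
The form $f$ is irreducible over every field in which $3\neq0$.
\end{lemma}
\begin{proof}
Since $y_0\nmid f$, we may put $y_0=1$. The result is monic in $s$, so a proper
factorization would remain one after setting $x=w=0$. But $s^3+(z^3+1)$ is
Eisenstein at $z+1$.
\end{proof}

For a commutative ring $R$ we put $R[\omega]=R[X]/(X^2+X+1)$, where $\omega$ is
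the class of $X$. This is a free $R$-module with basis $1,\omega$, whether or not
$R$ already contains cube roots of unity. The substitution
$\omega\mapsto\omega^2$ is an automorphism, so the \emph{norm}
\[
N(a+b\omega)=(a+b\omega)(a+b\omega^2)=a^2-ab+b^2
\]
is multiplicative. The usual factorization of $a^3+b^3+c^3-3abc$, with the sign
of $c$ changed, reads
\begin{equation}\label{E:cubes}
\begin{aligned}
a^3+b^3-c^3+3abc&=(a+b-c)(a^2+b^2+c^2-ab+ac+bc)\\
&=(a+b-c)\,N\bigl((a+c)+(b+c)\omega\bigr).
\end{aligned}
\end{equation}
Adding and subtracting $(sw)^3$, we have
\[
f(y)=(1+s^3)(1+w^3)+\bigl(x^3+z^3-(sw)^3+3xz(sw)\bigr),
\]
and hence
\begin{equation}\label{E:normform}
f(y)=(1+s)(1+w^3)\,N(1+s\omega)+(x+z-sw)\,N\bigl((x+sw)+(z+sw)\omega\bigr).
\end{equation}

\section{Rational parametrization}\label{S:param}

Two elements of $R[\omega]$ appear in \eqref{E:normform}. We take the components
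of their quotient as new coordinates.

\begin{lemma}\label{L:key}
Let $R$ be a field and let $s,w\in R$ be such that $n=1-s+s^2$ is nonzero. Then
the relation
\begin{equation}\label{E:quot}
(x+sw)+(z+sw)\omega=(1+s\omega)(u+v\omega)
\end{equation}
defines a bijection between pairs $(x,z)\in R^2$ and pairs $(u,v)\in R^2$. For
corresponding pairs and $y=(1,s,x,w,z)$ we have
\begin{enumerate}
\item[(a)] $x=u-s(v+w)$ and $z=v+s(u-v-w)$,
\item[(b)] $f(y)=n\cdot\bigl((1+s)F-sG\bigr)$,
\item[(c)] $\bigl(t_0(y),t_1(y),t_2(y),t_3(y)\bigr)=n\cdot(1,\,-v-w,\,u,\,-v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $1+s\omega$ has norm $n$, so it is a unit. This gives the bijection.
The right hand side of \eqref{E:quot} equals $(u-sv)+(v+su-sv)\omega$, which
proves (a).

By (a) we have $x+z-sw=(1+s)(u+v)-3s(v+w)$, and by \eqref{E:quot} the second norm
in \eqref{E:normform} equals $n(u^2-uv+v^2)$. Therefore
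\[
\begin{aligned}
f(y)/n&=(1+s)(1+w^3)+\bigl((1+s)(u+v)-3s(v+w)\bigr)(u^2-uv+v^2)\\
&=(1+s)F-sG,
\end{aligned}
\]
which is (b).

Finally, we multiply \eqref{E:quot} by $1+s\omega^2$ and compare coefficients:
\[
\begin{aligned}
nu&=(1-s)(x+sw)+s(z+sw)=x-sx+sw+sz=t_2(y),\\
-nv&=s(x+sw)-(z+sw)=sx-sw+s^2w-z=t_3(y).
\end{aligned}
\]
Since $t_0(y)=n$ and $t_1(y)=sx-w-z=t_3(y)-nw$, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rat}]
By Lemma~\ref{L:irred}, $B$ has a function field $K=k(s,x,w,z)$, of
transcendence degree $3$. At the point $P=(1:-1:0:0:0)$ of $B$ the function $n$
takes the value $3\neq0$, so Lemma~\ref{L:key} applies with $R=K$. Part (c) says
that $\psi=(1:-v-w:u:-v)$, and part (b) says that
\[
s\,(G-F)=F.
\]
By (c), the functions $u,v,w$ are regular at $P$ and vanish there. Thus $G-F$
takes the value $-1$ at $P$ and is nonzero in $K$. It follows that $s=F/(G-F)$
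lies in $k(u,v,w)$, and by (a) so do $x$ and $z$. Hence $K=k(u,v,w)$, which means
that $\psi$ is birational, with the stated inverse.
\end{proof}

\begin{remark}\label{R:baker}
To compare with the construction in \cite{Baker} and \cite[\S4]{BN}, fix $u,v,w$
and let $s$ vary in Lemma~\ref{L:key}(a). This traces out one of the lines used
in \cite{BN}. It meets their three planes at $s=\infty$ and at the two roots of
$n$, and the linear factor in Lemma~\ref{L:key}(b) gives the remaining
intersection with $B$. The locus $F=G=0$ consists of nine lines on the Fermat
cubic surface. These are the known base lines of Baker's parametrization; see
\cite{Finkelnberg} and \cite[\S8]{DP}.
\end{remark}

\section{The zeta function over $\FF_q$}\label{S:zeta}

In this section all points are taken over $\FF_q$, where $3\nmid q$. Put
$r=2+\epsilon$. Then $-1$ has $r$ cube roots in $\FF_q$, and $n(s)=1-s+s^2$ has
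$r-1$ roots. In $\Aff^3$, with coordinates $u,v,w$, we consider the pencil of
surfaces
\[
S_s\colon (1+s)F=sG\quad(s\in\FF_q),\qquad S_\infty\colon F=G,
\]
with base locus $\Gamma\colon F=G=0$. If $n(s)\neq0$, then Lemma~\ref{L:key}
identifies $S_s$ with the set of points on $B$ with $y_0=1$ and $y_1=s$. We call
the other $r$ members of the pencil, those with $s=\infty$ or $n(s)=0$,
\emph{special}.

\begin{lemma}\label{L:count}\leavevmode
\begin{enumerate}
\item The base locus $\Gamma$ has $r^2q-2r^2+3r$ points.
\item Each special member has $(q-1)^2+2rq$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) From the factors of $G$ we see that $\Gamma$ is the union of
\[
\{v+w=0,\ u^3=-1\}\quad\text{and}\quad\{u^2-uv+v^2=0,\ w^3=-1\}.
\]
These sets have $rq$ and $r\bigl(1+(r-1)(q-1)\bigr)$ points respectively. Their
intersection is given by $w^3=-1$, $v=-w$ and $n(u/v)=0$, so it has $r(r-1)$
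points. The formula follows.

(2) We claim that in suitable linear coordinates a special member has an equation
$abc=h(a,b)$, where $h(0,0)\neq0$ and each of $h(a,0)$ and $h(0,b)$ has $r$ roots
in $\FF_q$. Such a surface has $(q-1)^2$ points with $ab\neq0$ and $2rq$ points
with $ab=0$, as required.

For $s=\infty$ we put $a=u-v-w$ and $b=-v-w$. Then \eqref{E:cubes}, applied to
$a,b,w$, gives
\[
F-G=1+w^3+(u-2v-3w)(u^2-uv+v^2)=1+a^3+b^3+3abw,
\]
and the claim holds with $c=-3w$ and $h=1+a^3+b^3$.

If $n(s)=0$, then $s(1-s)=1$ and $s(1+s)=2s-1$ and $(2s-1)^2=-3$. In particular,
$s$, $1+s$ and $2s-1$ are nonzero, so
\[
a=u-sv,\qquad b=(1+s)a-3sw,\qquad c=u-(1-s)v
\]
are linear coordinates. They satisfy $ac=u^2-uv+v^2$ and
$b=(1+s)(u+v)-3s(v+w)$, so
\[
(1+s)F-sG=(1+s)(1+w^3)+abc.
\]
The claim follows because $w=\bigl((1+s)a-b\bigr)/(3s)$ is a linear form in $a,b$
with both coefficients nonzero.
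\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zeta}]
We divide $B(\FF_q)$ into three parts.

The points with $y_0=0$ are the solutions of $y_1y_2y_3y_4=0$ in $\PP^3$. Their
number is
\[
(q^3+q^2+q+1)-(q-1)^3=4q^2-2q+2.
\]

If $y_0=1$ and $n(s)=0$, then $r=3$ and $s^3=-1$. In this case $f(y)$ is the
product of the three linear forms $x+\rho z-\rho^2sw$ with $\rho^3=1$. These are
independent, so each such $s$ accounts for $q^3-(q-1)^3$ points, for a total of
\[
(r-1)(3q^2-3q+1).
\]

The points with $y_0=1$ and $n(s)\neq0$ are counted by the members of the pencil
that are not special. A point of $\Gamma$ lies on all $q+1$ members, and any
other point of $\Aff^3$ lies on exactly one. Summing over all members therefore
gives $q^3+q\,\#\Gamma$, and by Lemma~\ref{L:count} the third part has
\[
q^3+q(r^2q-2r^2+3r)-r\bigl((q-1)^2+2rq\bigr)
\]
points.

Adding the three counts, we find
\[
\begin{aligned}
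\#B(\FF_q)&=q^3+(r+1)^2q^2-(4r^2-2r-1)q+1\\
&=q^3+(10+6\epsilon)q^2-(15+14\epsilon)q+1.
\end{aligned}
\]
The same formula holds over $\FF_{q^m}$ with $(q^m,\epsilon^m)$ in place of
$(q,\epsilon)$. Substituting it into
$Z(B/\FF_q,T)=\exp\bigl(\sum_{m\geq1}\#B(\FF_{q^m})T^m/m\bigr)$ yields the
theorem.
\end{proof}

\end{document}
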